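\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\e}{\bar{e}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\Cut}{\mathrm{Cut}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Distortion and Rapid Decay degrees]{Distortion in HNN extensions and the spectrum of Rapid Decay degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real number is the Rapid Decay degree of a finitely generated group if and only if it is $0$, $1/2$, $1$ or at least $3/2$, and the degrees of finitely presented groups are dense in $[2,\infty)$. The degrees of our examples are computed by adding up the distortion of the vertex-groups along the geodesics of a Bass--Serre tree.
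\end{abstract}

\maketitle

\section{Introduction}
The {\em operator norm} $\|f\|_*$ of a finitely supported function $f$ on a group $G$ is the norm of the convolution by $f$ on $\ell^2(G)$. The {\em decay constant} of a finite subset $\Omega\subseteq G$ is
$$D(\Omega)=\sup\{\|f\|_*\ |\ \mathrm{supp}(f)\subseteq\Omega,\ \|f\|_2\leq1\}.$$
When $G$ is finitely generated, with word length $|\cdot|$ and balls $B_r$, its {\em decay function} is $D_G(r)=D(B_r)$, for $r\geq1$. We write $X\lesssim Y$ if $X\leq CY$ for a constant $C$ independent of the variables, and $X\simeq Y$ if also $Y\lesssim X$. The group $G$ has the {\em Rapid Decay property} if $D_G(r)\lesssim r^s$ for some $s$, and the infimum $\rd(G)$ of those exponents is its {\em Rapid Decay degree}. This is a commensurability invariant which does not increase when passing to a subgroup, and Nica \cite{Nica} proposed to view $2\,\rd(G)$ as a dimension of $G$.

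Rapid Decay was discovered in free groups by Haagerup \cite{Haagerup} and developed by Jolissaint \cite{Jolissaint}; see \cite{ChatterjiIntro} for a survey. The degree tells which Sobolev spaces of the group embed in its reduced C*-algebra, and it enters estimates for random walks \cite{CPS}. Although the property is known for many groups, the degree has been determined for few of them. It is half the growth degree for groups of polynomial growth \cite{Nica}, and it is $3/2$ for non-elementary hyperbolic groups \cite{Nica2}. The only general restriction that we know of in the literature is the main theorem of \cite{Nica}: an infinite group has degree at least $1/2$. Garncarek asks in \cite{GarncarekNotes} whether the degree can take non-integer values. As normalizations differ by a factor $2$, the question is whether the dimension $2\,\rd(G)$ is always an integer.

We show that it is not, and we find all the possible values.
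\begin{theorem}\label{spectrum}
The set of degrees of finitely generated groups with the Rapid Decay property is
$$\{0,\ 1/2,\ 1\}\cup[3/2,\infty).$$
The groups of degree less than $3/2$ are the virtually abelian groups of rank at most $2$.
\end{theorem}
For reasons of cardinality, most of those values require infinite presentations. However, finite presentability does not restore integrality. For integers $p>2q>0$, consider the {\em snowflake group} of \cite{BB,BBFS}
$$G_{p,q}=\langle a,b,t_1,t_2\ |\ [a,b]=1,\ t_1^{-1}(ab)^qt_1=a^p,\ t_2^{-1}(ab)^qt_2=b^p\rangle.$$
\begin{theorem}\label{snowflake}
Let $\alpha=\log_2(p/q)$. Then
$$\rd(G_{p,q})=\max\left\{\alpha,\ \frac{\alpha+3}{2}\right\}.$$
Moreover, if $\alpha\neq3$, the decay function of $G_{p,q}$ is comparable to $r^{\rd(G_{p,q})}$.
\end{theorem}
The numbers $\log_2(p/q)$ are dense in $[1,\infty)$, and $\log_23$ is transcendental by the Gelfond--Schneider theorem. This gives the following.
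\begin{corollary}
The degrees of finitely presented torsion-free groups are dense in $[2,\infty)$. They can be transcendental, as $\rd(G_{3,1})=(3+\log_23)/2$.
\end{corollary}
Our starting point is the idea of Chatterji and Gautero \cite{CG} that Rapid Decay in a graph of groups is governed by the distortion of the vertex-groups. They use it to prove that polynomial distortion preserves the property. To compute a degree, a bound at each vertex is not enough: one needs to know how many vertices of a single geodesic can contribute a large distortion. We do this for {\em separated} HNN extensions (Definition \ref{separated}), a notion modelled on their linear separation condition. In the next statement $\omega$ is a length function on the vertex-group $V$, and $Z$ is the union of the trivial subgroup and of the edge-groups that are central in $V$.
\begin{proposition}\label{criterion}
Let $G$ be a separated extension of $(V,\omega)$, and set
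$$V(n,r)=\{uc\ |\ u\in V,\ c\in Z,\ \omega(u)\leq n,\ \omega(c)\leq r\}.$$
\begin{enumerate}
\item Assume that $D(V(n,r))\lesssim n^\sigma r^\tau$ for $1\leq n\leq r$, where $\sigma,\tau\geq0$, and let $s=\tau+\max\{\sigma,3/2\}$. Then $\rd(G)\leq s$, and $D_G(r)\lesssim r^s$ if $\sigma\neq3/2$.
\item If $V$ is a non-abelian free group and $\omega$ is the word length of a basis, then $D_G(r)\lesssim r^{3/2}$.
\end{enumerate}
\end{proposition}
Section \ref{cuts} reduces the estimate of $D_G$ to a weighted count, and Section \ref{linear} carries out this count and proves Proposition \ref{criterion}. Section \ref{families} contains the proof of Theorem \ref{snowflake} and of the two statements below. The second one prescribes the decay function itself, and not only its exponent.
\begin{proposition}\label{gap}
Every finitely generated non-amenable group $G$ satisfies $D_G(r)\gtrsim r^{3/2}$.
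\end{proposition}
\begin{proposition}\label{prescribed}
Let $\varphi\colon[1,\infty)\to[1,\infty)$ be non-decreasing, with $\varphi(2r)\lesssim\varphi(r)$. There is a group $G$ on six generators such that $D_G(r)\simeq r^{3/2}\varphi(r)$.
\end{proposition}
The main theorem is a combination of these two propositions.
\begin{proof}[Proof of Theorem \ref{spectrum}]
Let $G$ be a finitely generated group with the Rapid Decay property. If $G$ is not amenable, then $\rd(G)\geq3/2$ by Proposition \ref{gap}. If $G$ is amenable, then $D_G(r)=|B_r|^{1/2}$ by Lemma \ref{basic} (1), so $G$ has polynomial growth. By the theorems of Gromov \cite{Gromov} and Bass \cite{Bass}, $|B_r|\simeq r^d$ for an integer $d$, and when $d\leq2$ the group is virtually $\mz^d$. Hence $\rd(G)=d/2$, and no other values than those listed can occur. Conversely, the groups that are virtually $\mz^d$ with $d\leq2$ have degrees $0$, $1/2$ and $1$. For $s\geq3/2$, Proposition \ref{prescribed} applied to $\varphi(r)=r^{s-3/2}$ provides a group of degree $s$.
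\end{proof}
\begin{remark}
That the groups $G_{p,q}$ have the Rapid Decay property is a consequence of \cite[Proposition 1.3]{CG}; what is new here is the exponent. Permanence results for amalgams under distortion hypotheses are also obtained in \cite{KPT}. We give direct proofs of all the upper bounds that we need, but several ingredients come from elsewhere. Lemma \ref{count} is a weighted form of Sapir's relative centroid criterion \cite{Sapir}, which has its origin in \cite{DS}. Lemma \ref{basic} (3) is the computation behind the extension theorems of \cite{Jolissaint,Garncarek}. The distortion of the vertex-group of a snowflake group goes back to Brady and Bridson \cite{BB}. Prescribing lengths by means of small cancellation words is a device of Olshanskii \cite{Olshanskii}, applied to Rapid Decay in \cite{Sapir}. Finally, the comparison of Green functions in Lemma \ref{tripod} is of the kind used by Gou\"ezel and Lalley \cite{GL,Gouezel} in hyperbolic groups. We do not know whether a finitely presented group can have its degree in the interval $(3/2,2)$.
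\end{remark}

\section{Cuts in graphs of groups and the decay function}\label{cuts}
This section expresses the decay function as a sum over triangles, and bounds that sum once each triangle has been given a center in a coset of a subgroup. Indices $i$ attached to the sides of a triangle are read modulo $3$.

\subsection{The decay function}
For finitely supported functions $f_1,f_2,f_3\colon G\to\mr^+$, set
$$\Lambda(f_1,f_2,f_3)=\sum_{g_1g_2g_3=1}f_1(g_1)f_2(g_2)f_3(g_3).$$
This form is invariant under cyclic permutations, and $\|f_1\|_*$ is its supremum over the $f_2,f_3$ of $\ell^2$-norm $1$. Replacing a function by its modulus does not decrease the operator norm, so $D(\Omega)$ can be computed with non-negative functions. It can also be computed in any subgroup $H$ containing $\Omega$, because $\ell^2(G)$ is a sum of copies of $\ell^2(H)$.
\begin{lemma}\label{basic}
Let $\Omega,\Omega'$ be finite subsets of $G$.
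\begin{enumerate}
\item $D(\Omega)\leq|\Omega|^{1/2}$, with equality if $\Omega$ lies in an amenable subgroup.
\item If $\Omega\subseteq H$ and $\Omega'\subseteq H'$, where $H\times H'<G$, then $D(\Omega\Omega')\geq D(\Omega)D(\Omega')$.
\item If $\pi\colon G\to Q$ is a homomorphism whose fibers meet $\Omega$ in at most $N$ points, then $D(\Omega)\leq N^{1/2}D(\pi(\Omega))$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Item (1)}: One has $\|f\|_*\leq\|f\|_1\leq|\Omega|^{1/2}\|f\|_2$. In an amenable group, $\|f\|_*=\|f\|_1$ for all $f\geq0$ (see \cite{Kesten,ChatterjiIntro}), so the characteristic function of $\Omega$ gives equality.

\underline{Item (2)}: Both norms are multiplicative on tensor products.

\underline{Item (3)}: Let $f_1$ be supported in $\Omega$, and let $\bar f_i(x)$ be the $\ell^2$-norm of $f_i$ on $\pi^{-1}(x)$. Fix $x_1x_2x_3=1$ in $Q$. For each $g_1$ above $x_1$, the Cauchy--Schwarz inequality bounds the sum of $f_2(g_2)f_3(g_2^{-1}g_1^{-1})$ over the $g_2$ above $x_2$ by $\bar f_2(x_2)\bar f_3(x_3)$. The sum of the $f_1(g_1)$ is at most $N^{1/2}\bar f_1(x_1)$. Hence $\Lambda(f_1,f_2,f_3)\leq N^{1/2}\Lambda(\bar f_1,\bar f_2,\bar f_3)$, and $\|\bar f_i\|_2=\|f_i\|_2$.
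\end{proof}
Let $\Delta(r)$ be the supremum of $\Lambda(f_1,f_2,f_3)$ when {\em all three} functions have $\ell^2$-norm $1$ and are supported in $B_r$. The usual power trick shows that this restriction costs nothing.
\begin{lemma}\label{power}
If $\Delta(r)\leq Cr^s$ for all $r\geq1$, then $D_G(r)\leq C4^sr^s$.
\end{lemma}
\begin{proof}
Take $f\geq0$ supported in $B_r$. Put $f_0=f$ and $f_{k}=f_{k-1}^**f_{k-1}$, where $f^*(g)=f(g^{-1})$. Then $f_k$ is supported in $B_{2^kr}$, so $\|f_{k}\|_2\leq\Delta(2^{k}r)\|f_{k-1}\|_2^2$. Moreover $\|f_k\|_2^2$ is the canonical trace of the $2^k$-th power of $f^**f$. As this trace is faithful, $\|f_k\|_2^{2^{-k}}$ tends to $\|f\|_*$. Therefore
$$\|f\|_*\leq\|f\|_2\prod_{k\geq1}\left(C2^{ks}r^s\right)^{2^{-k}}=C4^sr^s\|f\|_2.\qedhere$$
\end{proof}

\subsection{Systems of cuts}
\begin{definition}
Let $V$ be a subgroup of $G$. A {\em cut} of $g\in G$ over $V$ is a triple $(\gamma,u,\gamma')\in G\times V\times G$ with $g=\gamma u\gamma'^{-1}$, and $u$ is its {\em middle term}. A {\em system of cuts} assigns to each $g$ a finite set $\Cut(g)$ of cuts of $g$, so that whenever $g_1g_2g_3=1$ there exist $\gamma_i$ and $u_i$ with $(\gamma_i,u_i,\gamma_{i+1})\in\Cut(g_i)$ for $i=1,2,3$. Notice that $u_1u_2u_3=1$ in that case.
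\end{definition}
\begin{lemma}\label{count}
Consider a system of cuts over $V$ and a radius $r$. Assume that there are a function $m\colon V\to[1,\infty)$ and numbers $R\geq2$, $L\geq1$, $\sigma\geq0$ such that:
\begin{enumerate}
\item for each $g\in B_r$, the sum of $m(u)$ over all $(\gamma,u,\gamma')\in\Cut(g)$ is at most $R$,
\item for $1\leq n\leq2R$, the set $\{m\leq n\}$ is finite and $D(\{m\leq n\})\leq Ln^\sigma$.
\end{enumerate}
Then $\Delta(r)\leq C_\sigma LR^{\max\{\sigma,3/2\}}$ if $\sigma\neq3/2$, and $\Delta(r)\leq C_\sigma LR^{3/2}\log R$ if $\sigma=3/2$, where $C_\sigma$ depends only on $\sigma$.
\end{lemma}
\begin{proof}
Let $f_1,f_2,f_3\geq0$ have $\ell^2$-norm $1$ and support in $B_r$. For $j\geq0$ and $\gamma,\gamma'\in G$, define a function on $V$ by
$$f_i^{j,\gamma,\gamma'}(u)=f_i(\gamma u\gamma'^{-1})\quad\hbox{if }(\gamma,u,\gamma')\in\Cut(\gamma u\gamma'^{-1})\hbox{ and }2^j\leq m(u)<2^{j+1},$$
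and by $0$ otherwise. Let $F_i^j(\gamma,\gamma')$ be its $\ell^2$-norm. By (1), an element of $B_r$ has at most $R/2^j$ cuts with $m(u)\geq2^j$. So only the $j$ with $2^j\leq R$ occur, and the matrix $F_i^j$ has Hilbert--Schmidt norm at most $(R/2^j)^{1/2}$.

Each triple $g_1g_2g_3=1$ has three matching cuts, which determine it. Hence
$$\Lambda(f_1,f_2,f_3)\leq\sum_{j_1,j_2,j_3}\ \sum_{\gamma_1,\gamma_2,\gamma_3}\Lambda\left(f_1^{j_1,\gamma_1,\gamma_2},f_2^{j_2,\gamma_2,\gamma_3},f_3^{j_3,\gamma_3,\gamma_1}\right).$$
Let $j$ be the smallest of $j_1,j_2,j_3$. Using cyclic invariance, we apply (2) to the function with index $j$. The inner sum is then at most
$$L2^{\sigma(j+1)}\,\mathrm{Tr}\left(F_1^{j_1}F_2^{j_2}F_3^{j_3}\right)\leq L2^{\sigma(j+1)}\prod_{i=1}^3(R/2^{j_i})^{1/2}.$$
Since $\sum_{j'\geq j}2^{-j'/2}\leq4\cdot2^{-j/2}$, summing over the two other indices gives
$$\Lambda(f_1,f_2,f_3)\leq48\cdot2^\sigma L\sum_{2^j\leq R}2^{\sigma j}(R/2^j)^{3/2}.$$
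This geometric sum satisfies the announced bounds.
\end{proof}

\subsection{Cuts in an HNN extension}\label{HNN}
We refer to \cite{Serre,LS} for Bass--Serre theory and Britton's lemma. Let $G$ be the fundamental group of a finite graph of groups with one vertex and with finitely generated vertex-group $V$. The edge-groups need not be finitely generated. Let $E$ be the set of stable letters and their inverses, and write $\e=e^{-1}$. Each $e\in E$ comes with an edge-group $C_e<V$, and $e^{-1}C_ee=C_{\e}$. We generate $G$ by $E$ and a finite generating set of $V$. An {\em expression} of $g\in G$ is a product
$$g=g_0e_1g_1\cdots e_ng_n,\qquad g_k\in V,\ e_k\in E.$$
A {\em pinch} is a subproduct $e_kg_ke_{k+1}$ with $e_{k+1}=\e_k$ and $g_k\in C_{\e_k}$. It equals an element of $V$. An expression without pinches is {\em reduced}, and Britton's lemma says that a reduced expression of an element of $V$ has $n=0$.

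The vertices of the Bass--Serre tree are the cosets $xV$. An oriented edge is a pair $(xC_e,e)$, and goes from $xV$ to $xeV$. We call $e$ its {\em letter}, $xC_e\subseteq xV$ its {\em exit} and $xeC_{\e}\subseteq xeV$ its {\em entrance}. A reduced expression of $g$ describes the geodesic $[V,gV]$. Its vertices are
$$v_k=y_kV,\qquad y_k=g_0e_1\cdots g_{k-1}e_k\quad(y_0=1),$$
and the edge from $v_k$ to $v_{k+1}$ is $(y_kg_kC_{e_{k+1}},e_{k+1})$.
\begin{lemma}\label{treecuts}
Choose a representative $\gamma(v)\in v$ of each vertex $v$. Then the triples
$$\left(\gamma(v),\ \gamma(v)^{-1}g\,\gamma(g^{-1}v),\ \gamma(g^{-1}v)\right),\qquad v\in[V,gV],$$
form a system of cuts over $V$.
\end{lemma}
\begin{proof}
The middle term is in $V$ because $\gamma(v)$ and $g\gamma(g^{-1}v)$ both lie in $v$. If $g_1g_2g_3=1$, put $x_1=1$, $x_2=g_1$, $x_3=g_1g_2$, so that $g_i=x_i^{-1}x_{i+1}$. Let $v$ be the median of the three vertices $x_iV$. Then $x_i^{-1}v\in[V,g_iV]$ and $g_i^{-1}x_i^{-1}v=x_{i+1}^{-1}v$, so $\gamma_i=\gamma(x_i^{-1}v)$ is suitable.
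\end{proof}
\begin{example}\label{crude}
Take for $\gamma(v)$ a shortest element of $v$. A word for $g$ visits every coset $v\in[V,gV]$. So an element of $B_r$ has at most $r+1$ cuts, with middle terms in $B_{3r}$. Lemma \ref{count}, with $\sigma=0$, with $m=1$ on $V\cap B_{3r}$ and $m$ large elsewhere, gives
$$\Delta(r)\lesssim r^{3/2}D(V\cap B_{3r}).$$
This is a quantitative form of the principle of \cite{CG}. For $G_{p,q}$ it only gives $\rd(G_{p,q})\leq\alpha+3/2$, because it allows all the middle terms of an element to be large at the same time.
\end{example}

\section{Keeping the total distortion linear}\label{linear}
We keep the notation of Subsection \ref{HNN}, and look for representatives whose middle terms have total length linear in $|g|$. A {\em length function} on $V$ is a symmetric subadditive function $\omega\colon V\to\mr^+$ with $\omega(1)=0$.
\begin{definition}
A length function $\omega$ on $V$ is {\em compatible} if its balls are finite, if it is at most $1$ on the generators of $V$, and if $\omega(e^{-1}he)=\omega(h)$ for all $e\in E$ and $h\in C_e$. The {\em cost} of an expression is $n+\sum_k\omega(g_k)$.
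\end{definition}
\begin{lemma}\label{cost}
If $\omega$ is compatible, each $g\in G$ has a reduced expression of cost at most $|g|$.
\end{lemma}
\begin{proof}
A shortest word gives an expression of cost at most $|g|$. Replacing a pinch by the element of $V$ that it represents, and merging it with its two neighbors, does not increase the cost.
\end{proof}
\begin{definition}\label{separated}
A pair $(e,e')\in E^2$ is {\em parallel} if $C_{\e}=C_{e'}$ and this subgroup is central in $V$. We say that $G$ is a {\em separated extension of $(V,\omega)$} if $\omega$ is compatible and there is $K\geq1$ with the following property. Whenever $(e,e')$ is not parallel and $ege'$ is not a pinch, where $g\in V$, one has
$$\omega(h')\leq K\left(\omega(g)+\omega(hgh')\right)\qquad\hbox{for all }h\in C_{\e},\ h'\in C_{e'}.$$
\end{definition}
So, unless an entrance and an exit are parallel, any two short connections between them end close to each other. This prevents errors in the choice of representatives from propagating through the tree.
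\begin{lemma}\label{total}
Let $G$ be a separated extension of $(V,\omega)$, and let $K_1=4K+2$. The representatives $\gamma(v)$ can be chosen so that, for all $r\geq1$ and $g\in B_r$, the middle terms $u_0,\dots,u_n$ of the cuts of $g$ factor as $u_k=\bar u_kc_k$, with
$$\sum_{k=0}^n\left(1+\omega(\bar u_k)\right)\leq K_1r,\qquad c_k\in Z,\qquad\omega(c_k)\leq K_1r.$$
\end{lemma}
\begin{proof}
\underline{\it Part (1): The representatives}. We measure distances inside a coset of $V$ by $\omega(x^{-1}y)$. Set $\gamma(V)=1$ and proceed by induction on the distance to $V$ in the tree. Let $v'\neq V$ be a vertex, $v$ its predecessor, and let $e'$ and $Y\subseteq v$ be the letter and the exit of the edge from $v$ to $v'$. If $v\neq V$, let $e$ and $X\subseteq v$ be the letter and the entrance of the last edge of $[V,v]$. We pick $y\in Y$ as follows.
\begin{itemize}
\item If $v=V$ or $(e,e')$ is parallel, $y$ minimizes the distance to $\gamma(v)$.
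\item Otherwise, $y$ minimizes the distance to $X$.
\end{itemize}
These minima exist since $\omega$ has finite balls. We set $\gamma(v')=ye'$, which lies in the entrance of the edge from $v$ to $v'$.

\medskip

\underline{\it Part (2): The errors}. Let $g\in B_r$. Fix a reduced expression of cost at most $r$ (Lemma \ref{cost}), and put $d_k=\omega(g_k)$. Call an index $k$ {\em parallel} if $0<k<n$ and $(e_k,e_{k+1})$ is parallel. We can write $\gamma(v_k)=y_kh_k$, with $h_0=1$ and $h_k\in C_{\e_k}$ for $k\geq1$. For $k<n$, the point picked in the exit towards $v_{k+1}$ is $y_kg_kh'$ for some $h'\in C_{e_{k+1}}$. Then $h_{k+1}=e_{k+1}^{-1}h'e_{k+1}$, so $\omega(h_{k+1})=\omega(h')$. There are three cases.
\begin{enumerate}
\item[Case 1:] $k=0$. By minimality $\omega(g_0h')\leq d_0$, so $\omega(h_1)\leq2d_0$.
\item[Case 2:] $k$ is parallel. Then $h_k$ is central in $V$, and $y_kg_kh_k$ is a point of the exit at distance $d_k$ from $\gamma(v_k)$. By minimality $\omega(h_k^{-1}g_kh')\leq d_k$, so $\omega(h_{k+1})\leq\omega(h_k)+2d_k$.
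\item[Case 3:] $k>0$ is not parallel. The point $y_kg_k$ of the exit is at distance at most $d_k$ from the entrance $y_kC_{\e_k}$. By minimality $\omega(hg_kh')\leq d_k$ for some $h\in C_{\e_k}$. The expression being reduced, separation gives $\omega(h_{k+1})\leq2Kd_k$.
\end{enumerate}
For $k\geq1$, let $k^-$ be the largest non-parallel index smaller than $k$. The three cases give
$$\omega(h_k)\leq2K\left(d_{k^-}+\cdots+d_{k-1}\right)\leq2Kr.$$
The intervals $[k^-,k-1]$ associated to distinct non-parallel indices $k$ are disjoint. Hence the sum of $\omega(h_k)$ over all non-parallel $k$ is also at most $2Kr$.

\medskip

\underline{\it Part (3): The middle terms}. Apply Part (2) to the inverse expression, which is a reduced expression of $g^{-1}$ with the same cost. Its vertex of index $n-k$ is $g^{-1}v_k$, and this index is parallel exactly when $k$ is. We get $\gamma(g^{-1}v_k)=g^{-1}y_kg_kh'_k$, with $h'_n=1$ and $h'_k\in C_{e_{k+1}}$ for $k<n$. The $h'_k$ satisfy the same two bounds by $2Kr$ as the $h_k$. The middle term at $v_k$ is
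$$u_k=h_k^{-1}g_kh'_k.$$
If $k$ is parallel, take $\bar u_k=g_k$ and $c_k=h_k^{-1}h'_k$. This element lies in a central edge-group and $\omega(c_k)\leq4Kr$. Otherwise take $\bar u_k=u_k$ and $c_k=1$. Then
$$\sum_k\left(1+\omega(\bar u_k)\right)\leq n+1+\sum_kd_k+4Kr\leq K_1r.\qedhere$$
\end{proof}
We can now prove the criterion stated in the Introduction.
\begin{proof}[Proof of Proposition \ref{criterion}]
We use the cuts of Lemma \ref{treecuts} with the representatives of Lemma \ref{total}. Fix $r\geq1$ and let $R=K_1r$.

\underline{Item (1)}: Define
$$m(u)=1+\min\{\omega(uc^{-1})\ |\ c\in Z,\ \omega(c)\leq R\}.$$
Lemma \ref{total} gives the first hypothesis of Lemma \ref{count}. For $1\leq n\leq2R$ the set $\{m\leq n\}$ is contained in $V(n,2R)$, so the second one holds with $L\lesssim r^\tau$. Thus $\Delta(r)\lesssim r^s$ if $\sigma\neq3/2$, and $\Delta(r)\lesssim r^{s+\varepsilon}$ for every $\varepsilon>0$ if $\sigma=3/2$. We conclude by Lemma \ref{power}.

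\underline{Item (2)}: Here $Z=\{1\}$, so $\sum_k(1+\omega(u_k))\leq R$ for $g\in B_r$. Replace each cut $(\gamma,u,\gamma')$ by the $1+\omega(u)$ triples
$$(\gamma w,\ 1,\ \gamma'u^{-1}w),$$
where $w$ runs over the vertices of the segment $[1,u]$ in the Cayley tree of $V$. These are cuts over the trivial subgroup, and we check that they form a system. Given matching cuts $(\gamma_i,u_i,\gamma_{i+1})$, let $w_1$ be the median of $1,u_1,u_1u_2$, and put $w_2=u_1^{-1}w_1$, $w_3=u_2^{-1}w_2$. Then $w_i\in[1,u_i]$ and $w_{i+1}=u_i^{-1}w_i$ for all $i$, so the new cuts $(\gamma_iw_i,1,\gamma_{i+1}w_{i+1})$ match. An element of $B_r$ has at most $R$ new cuts. Lemma \ref{count}, with $m=1$, $L=1$ and $\sigma=0$, gives $\Delta(r)\lesssim r^{3/2}$, and Lemma \ref{power} applies again.
\end{proof}

\section{Three families of groups}\label{families}
We begin with the general lower bound, since its special case for free groups is used in both families of examples.

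\subsection{Non-amenable groups}
Let $G$ be non-amenable, let $S$ be a finite symmetric generating set, and let $\mu$ be the uniform probability measure on $S$. By Kesten's theorem \cite{Kesten}, $\rho=\|\mu\|_*<1$. Convolution by $P=\mu/\rho$ is a self-adjoint operator of norm $1$. It has $1$ in its spectrum because its coefficients are non-negative. For $1/2\leq t<1$, consider the Green function
$$\xi=(1-tP)^{-1}=\sum_{n\geq0}t^nP^{*n}.$$
It is symmetric, non-negative and square-summable, and $\|\xi\|_*\leq(1-t)^{-1}$.

Put $\kappa=t/(\rho|S|)\geq1/(2|S|)$. Give a tuple of words in $S$ the {\em weight} $\kappa^n$, where $n$ is its total number of letters. Then $\xi(g)$ is the total weight of the words representing $g$. Setting $\psi=\xi*\xi$, we get that for $x,x'\in G$
\begin{equation}\label{psi}
\psi(x'^{-1}x)\hbox{ is the total weight of the pairs of words $(u,v)$ with $xu=x'v$ in $G$.}
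\end{equation}
A {\em bigon} is a pair of words representing the same element, and a {\em triangle} is a triple of words whose product represents $1$. The bigons have total weight $\beta=\psi(1)=\|\xi\|_2^2$, and the triangles have total weight $(\xi*\xi*\xi)(1)$.
\begin{lemma}\label{tripod}
There is $c>0$, independent of $t$, such that $(\xi*\xi*\xi)(1)\geq c\beta^3$.
\end{lemma}
\begin{proof}
We place three bigons in disjoint regions of the Cayley graph and join them into a triangle.

\medskip

\underline{\it Part (1): Three regions}. Fix $k\geq1$ with $6\rho^{2k}\leq1/4$. We have
$$\sum_x\mu^{*2k}(x)\psi(x)=\langle\mu^{*2k}*\xi,\xi\rangle\leq\rho^{2k}\beta.$$
Averaging over three independent uniform words of length $k$, we find words $s_1,s_2,s_3$ of length $k$, representing elements $g_1,g_2,g_3$, such that
\begin{equation}\label{far}
\sum_{i\neq j}\psi(g_j^{-1}g_i)\leq\beta/4.
\end{equation}
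These words may depend on $t$, but $k$ does not. The sets
$$U_i=\{x\in G\ |\ \psi(g_i^{-1}x)>\psi(g_j^{-1}x)\hbox{ for both }j\neq i\}$$
are pairwise disjoint, and $g_i\in U_i$ by (\ref{far}).

\medskip

\underline{\it Part (2): Half of the bigons stay in their region}. Call a bigon $(u,v)$ {\em $i$-good} if the two paths starting at $g_i$ and labelled by $u$ and $v$ stay in $U_i$. Fix $j\neq i$, and let $W=\{x\,|\,\psi(g_i^{-1}x)\leq\psi(g_j^{-1}x)\}$. Let $\mathcal U$ be the set of words which, read from $g_i$, meet $W$ at their last vertex and not before. By (\ref{psi}), the bigons $(u,v)$ such that $u$ has a prefix in $\mathcal U$ have total weight
$$\sum_{u'\in\mathcal U}\kappa^{|u'|}\psi\left(g_i^{-1}(g_iu')\right)\leq\sum_{u'\in\mathcal U}\kappa^{|u'|}\psi\left(g_j^{-1}(g_iu')\right)\leq\psi(g_j^{-1}g_i),$$
where $|u'|$ is the number of letters. The first inequality holds because $g_iu'\in W$. For the second one, a word has at most one prefix in $\mathcal U$. So the middle sum is the weight of those pairs $(u,v)$ with $g_iu=g_jv$ in which $u$ has such a prefix, and (\ref{psi}) applies. We sum over the two values of $j$ and over the two words of the bigon. By (\ref{far}), the $i$-good bigons have total weight at least $\beta/2$.

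\medskip

\underline{\it Part (3): Building triangles}. For each $i$ take an $i$-good bigon $(u_i,v_i)$, and form the words
$$w_i=u_i^{-1}s_i^{-1}s_{i+1}v_{i+1},$$
without any cancellation. Read from $y_i=g_iu_i$, the word $w_i$ labels a path which goes through $g_i$, $1$ and $g_{i+1}$ and ends at $y_{i+1}$. So $(w_1,w_2,w_3)$ is a triangle, and its weight is $\kappa^{6k}$ times the product of the weights of the three bigons.

We bound the number of triples of good bigons that give the same triangle. Let $\Sigma$ be the set of vertices of the three paths labelled by the $s_i$ from $1$, so $|\Sigma|\leq3k+1$. The $i$-th side lies in $U_i\cup U_{i+1}\cup\Sigma$. As the $U_i$ are disjoint, the vertices common to all three sides lie in $\Sigma$, and $1$ is one of them. Now draw the given triangle starting from $1$ instead of $y_1$, and select a vertex $x$ common to its three sides. This selection depends only on the triangle, and $y_1x\in\Sigma$. This leaves at most $3k+1$ possibilities for $y_1$. Once $y_1$ is known, so are the three paths. The $i$-th one leaves $U_i$ for the first time between the times $|u_i|+1$ and $|u_i|+2k$, since $g_{i+1}\notin U_i$. This leaves at most $2k$ possibilities for $|u_i|$, which determines $u_i$ and $v_{i+1}$. Altogether
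$$(\xi*\xi*\xi)(1)\geq\frac{\kappa^{6k}}{(3k+1)(2k)^3}\left(\frac\beta2\right)^3,$$
and $\kappa\geq1/(2|S|)$ gives the conclusion.
\end{proof}
\begin{proof}[Proof of Proposition \ref{gap}]
Since $(\xi*\xi*\xi)(1)=\langle\xi*\xi,\xi\rangle\leq\beta/(1-t)$, Lemma \ref{tripod} gives $\beta\lesssim(1-t)^{-1/2}$. For an integer $N\geq2$ we take $t=1-N^{-2}$, so that $\|\xi\|_2\lesssim N^{1/2}$. Let $\Phi$ be the Fej\'er polynomial of degree $N-1$, defined by
$$\Phi(\cos\vartheta)=\left(\frac{\sin(N\vartheta/2)}{N\sin(\vartheta/2)}\right)^2.$$
On $[-1,1]$ it satisfies $0\leq\Phi(x)\leq1$ and $(1-x)\Phi(x)\leq2N^{-2}$. As $0\leq1-tx\leq(1-x)+N^{-2}$, we get $0\leq(1-tx)\Phi(x)\leq3N^{-2}$. The function $f=\Phi(P)$ is supported in $B_N$, and it is the image of $\xi$ under the operator $(1-tP)\Phi(P)$. Hence
$$\|f\|_2\leq3N^{-2}\|\xi\|_2\lesssim N^{-3/2}.$$
On the other hand $\|f\|_*\geq\Phi(1)=1$, because $1$ is in the spectrum of $P$. So $D_G(N)\gtrsim N^{3/2}$.
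\end{proof}

\subsection{Groups with prescribed decay}
Let $F$ be the free group on $a_1,\dots,a_5$, with word length $\omega$. For a non-zero integer $m$, let
$$w_m=a_1^ma_2^ma_3^ma_4^ma_5^m.$$
Given a non-empty set $M$ of positive integers, put $C_+=\langle w_m\,|\,m\in M\rangle$ and $C_-=\langle w_{-m}\,|\,m\in M\rangle$.
\begin{lemma}\label{words}
\begin{enumerate}
\item If $h=w_{m_1}^{\pm1}\cdots w_{m_k}^{\pm1}$ is freely reduced as a word in the $w_m$, then $3\sum|m_i|\leq\omega(h)\leq5\sum|m_i|$. In particular the $w_m$ freely generate a subgroup of $F$.
\item Let $C,C'\in\{C_+,C_-\}$ and $g\in F$, and assume that $C\neq C'$ or $g\notin C$. Then $\omega(h')\leq5(\omega(g)+\omega(hgh'))$ for all $h\in C$ and $h'\in C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Item (1)}: There is no cancellation between two consecutive factors with the same exponent. For $m\neq m'$, the junction in $w_mw_{m'}^{-1}$ reduces to $a_5^{m-m'}\neq1$, and the one in $w_m^{-1}w_{m'}$ reduces to $a_1^{m'-m}\neq1$. So the {\em core} $(a_2^ma_3^ma_4^m)^{\pm1}$ of each factor $w_m^{\pm1}$ survives in the reduced word of $h$. This proves the inequalities.

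\underline{Item (2)}: We work in the Cayley tree of $F$. The segment $I'=[g,gh']$ is covered by $I=[1,h^{-1}]$ together with $[1,g]$ and $[h^{-1},gh']$. The last two segments have lengths $\omega(g)$ and $\omega(hgh')$. So it suffices to find $\omega(h')/5$ edges of $I'$ outside $I$.

Write $h'$ as in Item (1), and consider the core in $I'$ of a factor $w_m^{\pm1}$. Suppose that $I$ contains an edge of its $a_2$-syllable and an edge of its $a_4$-syllable. Then $I$ contains its $a_3$-syllable $J$, as a maximal run of $a_3$-edges lying between an $a_2$-edge and an $a_4$-edge. Read from the $a_2$-side, $J$ is labelled by $a_3^m$ and starts at a point of $gC'a_1^ma_2^m$. But every maximal run of $a_3$-edges in $I$ is the middle of the core of a generator $w_{m'}$ of $C$ or of its inverse. Read from the $a_2$-side, it is labelled by $a_3^{m'}$ and starts at a point of $Ca_1^{m'}a_2^{m'}$. Hence $m'=m$. The sign of $m$ forces $C=C'$, and then $gC=C$, against our assumption.

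Therefore each factor $w_{m_i}^{\pm1}$ of $h'$ has a syllable of $|m_i|$ edges outside $I$, and $\sum|m_i|\geq\omega(h')/5$.
\end{proof}
Consider the HNN extension
$$Q_M=\langle a_1,\dots,a_5,t\ |\ t^{-1}w_mt=w_{-m}\hbox{ for }m\in M\rangle.$$
The isomorphism $C_+\to C_-$ is the restriction of the automorphism $a_j\mapsto a_j^{-1}$, so $\omega$ is compatible. By Lemma \ref{words} (2) the extension is separated, and Proposition \ref{criterion} (2) gives
\begin{equation}\label{QM}
D_{Q_M}(r)\lesssim r^{3/2}.
\end{equation}
We now enlarge the vertex-group by a central subgroup whose distortion is dictated by $M$. Let $A=\bigoplus_{m\in M}\mz/2\mz$, with basis $(z_m)$, and let $A(r)=\langle z_m\,|\,m\in M,\ m\leq r\rangle$. By Lemma \ref{words} (1), the formulas
$$t^{-1}w_mt=w_{-m}z_m,\qquad t^{-1}z_mt=z_m\qquad(m\in M)$$
define an isomorphism $C_+\times A\to C_-\times A$, and hence an HNN extension $G_M$ of $F\times A$. The subgroup $A$ is central in $G_M$, and $G_M/A=Q_M$. The six elements $a_1,\dots,a_5,t$ generate $G_M$, and for this generating set $|z_m|\leq10m+2\leq12m$.
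\begin{lemma}\label{center}
In $G_M$, one has $A\cap B_r\subseteq A(r)$.
\end{lemma}
\begin{proof}
A word of length at most $r$ gives an expression $g_0e_1\cdots e_ng_n$ with two properties: all the $g_k$ lie in $F\times A(r)$, and their $F$-coordinates have total length at most $r$. Both properties survive the removal of a pinch. Indeed, the $F$-coordinate of the pinched element has length at most $r$, so by Lemma \ref{words} (1) it only involves generators $w_{\pm m}$ with $m\leq r$. Conjugating by $t^{\pm1}$ preserves its length, and multiplies the $A$-coordinate by an element of $A(r)$. If the word represents an element of $A$, then by Britton's lemma the process ends with $n=0$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prescribed}]
Let $n_j=\lfloor2\log_2\varphi(2^j)\rfloor$. The differences $n_{j+1}-n_j$ are non-negative and bounded. Form $M$ by picking $\min\{2^j,n_{j+1}-n_j\}$ integers in $[2^j,2^{j+1})$ for each $j\geq0$, and take $M=\{1\}$ if nothing was picked. Then $M\cap[1,r]$ has $2\log_2\varphi(r)+O(1)$ elements, so
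$$|A(r)|^{1/2}\simeq\varphi(r).$$
By Lemma \ref{center}, a coset of $A$ meets $B_r$ in at most $|A(2r)|$ points. Lemma \ref{basic} (3) and (\ref{QM}) give
$$D_{G_M}(r)\leq|A(2r)|^{1/2}D_{Q_M}(r)\lesssim r^{3/2}\varphi(r).$$
For the other inequality, $M$ has boundedly many elements in each dyadic interval. So the elements of $A(r)$ have length at most $\sum_{m\in M,\,m\leq r}12m\lesssim r$. Hence, for some constant $C$, the ball $B_{Cr}$ contains the product of $A(r)$ with the ball of radius $r$ in $F$. Lemma \ref{basic} (1) and (2), with Proposition \ref{gap} for $F$, give
$$D_{G_M}(Cr)\geq D_F(r)\,|A(r)|^{1/2}\gtrsim r^{3/2}\varphi(r).$$
Since $\varphi(Cr)\lesssim\varphi(r)$, the group $G_M$ has the required decay function.
\end{proof}

\subsection{Snowflake groups}
The group $G=G_{p,q}$ is an HNN extension of $V=\langle a,b\rangle=\mz^2$. With $z=ab$, its edge-groups are
$$C_{t_1}=C_{t_2}=\langle z^q\rangle,\qquad C_{t_1^{-1}}=\langle a^p\rangle,\qquad C_{t_2^{-1}}=\langle b^p\rangle.$$
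Let $\theta=1/\alpha<1$, so that $(p/q)^\theta=2$. For $v\in V$ define
$$\omega(v)=\min\{|i|^\theta+|j|^\theta+2|k|^\theta\ |\ v=a^ib^jz^k\},$$
and write $\|a^ib^j\|=\max\{|i|,|j|\}$.
\begin{lemma}\label{omega}
\begin{enumerate}
\item $\|v\|^\theta\leq\omega(v)\leq2\|v\|^\theta$ for all $v\in V$.
\item $G$ is a separated extension of $(V,\omega)$.
\item The word length of $G$ satisfies $|v|\lesssim\|v\|^\theta$ for $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{Item (1)}: The upper bound is obtained with $k=0$. The coordinates of $a^ib^jz^k$ are $i+k$ and $j+k$, so the lower bound follows from the subadditivity of $x\mapsto|x|^\theta$.

\underline{Item (2)}: The same subadditivity shows that $\omega$ is a length function. By Item (1) its balls are finite and $\omega(a^n)=\omega(b^n)=|n|^\theta$. If $z^n=a^ib^jz^k$ then $i=j=n-k$, and $2|n-k|^\theta+2|k|^\theta\geq2|n|^\theta$. Hence $\omega(z^n)=2|n|^\theta$, and
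$$\omega(a^{pn})=\omega(b^{pn})=p^\theta|n|^\theta=2q^\theta|n|^\theta=\omega(z^{qn}).$$
So $\omega$ is compatible. If $(e,e')$ is not parallel, then $C_{\e}$ and $C_{e'}$ lie in two different subgroups among $\langle a\rangle,\langle b\rangle,\langle z\rangle$. For $h\in C_{\e}$ and $h'\in C_{e'}$ this gives $\|h'\|\leq2\|hh'\|$. Since $V$ is abelian,
$$\omega(h')\leq4\omega(hh')\leq4\left(\omega(g)+\omega(hgh')\right).$$

\underline{Item (3)}: For a real number $N\geq0$, let $\ell(N)=\max\{|z^n|\,:\,|n|\leq N\}$. Write $n=pk+j$ with $|k|\leq|n|/p$ and $|j|<p$. Then
$$z^n=(t_1^{-1}z^{qk}t_1)(t_2^{-1}z^{qk}t_2)z^j,$$
so $\ell(N)+c\leq2(\ell(qN/p)+c)$ with $c=2p+4$. As $\ell$ vanishes on $[0,1)$, iterating gives $\ell(N)\leq2cN^\theta$. Finally $a^n=t_1^{-1}z^{qk}t_1a^j$ and $b^n=t_2^{-1}z^{qk}t_2b^j$, whence the claim.
\end{proof}
\begin{proof}[Proof of Theorem \ref{snowflake}]
\underline{\it Part (1): The upper bound}. Let $1\leq n\leq r$. By Lemma \ref{omega} (1), the set $V(n,r)$ is covered by three sets. Each of them is swept out by the square $\{\|v\|\leq n^\alpha\}$ when it is translated by the powers of $a$, of $b$ or of $z$ with exponent at most $r^\alpha$ in absolute value. Such a set meets at most $4n^\alpha+1$ cosets of the corresponding cyclic subgroup, each in at most $2n^\alpha+2r^\alpha+1$ points. By Lemma \ref{basic} (1),
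$$D(V(n,r))\leq|V(n,r)|^{1/2}\lesssim n^{\alpha/2}r^{\alpha/2}.$$
By Lemma \ref{omega} (2), Proposition \ref{criterion} (1) applies with $\sigma=\tau=\alpha/2$. It gives $\rd(G)\leq s$ for $s=\max\{\alpha,(\alpha+3)/2\}$, and $D_G(r)\lesssim r^s$ when $\alpha\neq3$.

\medskip

\underline{\it Part (2): The lower bound}. By Lemma \ref{omega} (3), there is a constant $C$ such that $B_{Cr}$ contains the square $\{\|v\|\leq r^\alpha\}$. Lemma \ref{basic} (1) then gives $D_G(Cr)\geq r^\alpha$.

Next, let $H=\langle a,t_1bt_1^{-1}\rangle$. No non-trivial power of $b$ lies in $\langle a^p\rangle$, and no non-trivial power of $a$ lies in $\langle z^q\rangle$. So by Britton's lemma $H$ is free of rank $2$. Both of its generators commute with $z^q=t_1a^pt_1^{-1}$. As $H$ has trivial center, $G$ contains $H\times\langle z^q\rangle$. For a larger constant $C$, the ball $B_{Cr}$ contains the product of the ball of radius $r$ in $H$ with $\{z^{qk}\,:\,|k|\leq r^\alpha\}$. Lemma \ref{basic} (1) and (2), with Proposition \ref{gap} for $H$, give
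$$D_G(Cr)\geq D_H(r)\,r^{\alpha/2}\gtrsim r^{(\alpha+3)/2}.$$
Hence $D_G(r)\gtrsim r^s$, which completes the proof.
\end{proof}

\end{document}
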